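\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Order reversal, monodromy and the classification of spherical T-duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify bundles with odd generators, of any transgressive level, up to spherical T-duality. Any chain of T-dualities can be replaced by at most three order reversals of Massey product data, and a doubled algebra is a complete invariant. If the flux has degree $1$ modulo $4$, each duality class has a unique normal form. We also address the existence question beyond iterated sphere bundles. For every integral monodromy, the dual is realised by a smooth bundle of closed manifolds once spectator spheres are allowed, although a dual whose fibre is a product of spheres may fail to exist.
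\end{abstract}

\noindent MSC classification 2020: 55R25, 55P62, 55R10, 55S30, 81T30.\\
Keywords: T-duality, sphere bundles, Massey products, monodromy.

\tableofcontents

\section{Introduction}

Cavalcanti \cite{Cav26} showed that a level-one iterated sphere bundle with a level-one flux is encoded by a vanishing Massey product, and that reading this product backwards gives a T-dual. This raises two questions. Does order reversal account for all T-dualities? And do T-duals exist for bundles which are not iterated? The second is left open at the end of \cite{Cav26}. For a flux of odd degree $n+1$, we prove the following.
\begin{enumerate}
\item Two backgrounds joined by any chain of T-dualities are joined by at most three order reversals. This happens precisely when their doubles are equivalent (Theorem \ref{thm:class}).
\item If $4$ divides $n$, each T-duality class contains exactly one background whose spheres have dimension below $n/2$, and every double comes from a background. Otherwise both existence and uniqueness are governed by Lagrangian subbundles in degree $n/2$ (Theorem \ref{thm:normal}).
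\item Every level-one background over a closed manifold, with arbitrary integral monodromy, has a dual which is a smooth bundle of closed manifolds. Rationally, its fibre is the expected product of spheres times some untwisted odd spheres (Theorem \ref{thm:exist}).
\end{enumerate}

Topological T-duality was formulated for circle bundles in \cite{BEM04}. It was extended to torus bundles with monodromy by Baraglia \cite{Ba15}, and to higher spheres in \cite{BEM15,LSW16,FSS18,Cav25}. These papers construct dual pairs and compare their invariants. The first two results above describe the entire equivalence relation, with no bound on the level of the bundle, the flux or the kernel.

The double is a twisted shifted cotangent bundle, a familiar object of derived symplectic geometry \cite{Cal16,Gra20}. That dualities correspond to changes of Lagrangian in a dg symplectic manifold is also a known principle \cite{PSV19,ABT21}. For circle bundles it is reflected in the isomorphism of Courant algebroids of \cite{CG11}. We add the converse statement, the factorisation into order reversals and the normal form.

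Monodromy makes existence a geometric problem. The group $GL_N(\Z)$ acts on the torus $T^N$, but most of its elements are not induced by any self-map of $(S^5)^N$. As a result, a dual whose fibre is a product of spheres need not exist even over the circle (Example \ref{ex:no}). See \cite{McG26} for related work on bundles with such fibres. We build new fibres from finite pieces of the classifying spaces of a torus, using a rational form of Mather's mapping torus trick \cite{Mat65} and the smoothing theorem of Casson and Gottlieb \cite{CG77}.

The results have two limitations. The classification concerns real models, homogeneous fluxes and kernels whose bilinear part is nondegenerate; the framework of \cite{Cav25} allows more general kernels. In the existence theorem we control only the rational model of the fibre, and we do not determine how many spectator spheres are needed.

Section \ref{sec:back} sets up backgrounds and order reversal. Section \ref{sec:double} introduces doubles, and Section \ref{sec:class} proves the classification. Section \ref{sec:mono} constructs duals with arbitrary monodromy, and Section \ref{sec:ex} contains examples.

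\section{Backgrounds and order reversal}\label{sec:back}

Fix a connected manifold $M$ and an even integer $n=2m\geq2$. Write $\Omega$ for the de Rham algebra of $M$. We do not distinguish a vector bundle from its module of sections, and unmarked tensor products are over $\Omega^0$.

\begin{definition}
A \emph{model} is a commutative differential graded algebra of the form $\A=\Omega\otimes\wedge V$ whose differential extends that of $\Omega$. Here $V$ is a graded vector bundle of finite rank, concentrated in odd degrees between $1$ and $n-1$. The choice of the generators $V$ is not part of the structure. A \emph{submodel} is a subalgebra $\B\supset\Omega$ which is closed under $d$ and is generated by a graded subbundle of some bundle of generators.

A \emph{background} is a model together with a closed element $H\in\A^{n+1}$, the \emph{flux}. Two backgrounds are \emph{gauge equivalent} if they differ by an isomorphism over $\Omega$ and an exact change of the flux.
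\end{definition}

Iterated odd sphere bundles of any level have such models, provided their spheres have dimension less than $n$. So do the bundles of \cite[Section 7]{Cav26}. A model is \emph{nilpotent} if its fibres $(\wedge V_x,d)$ are Sullivan algebras, as they are in these examples.

\begin{definition}\label{def:T}
Let $\A=\B\otimes\wedge W$ and $\hat\A=\B\otimes\wedge\hat W$ have a common submodel $\B$. The backgrounds $(\A,H)$ and $(\hat\A,\hat H)$ are \emph{T-dual over $\B$} if there is an element $F\in\A\otimes_\B\hat\A$ of degree $n$, the \emph{kernel}, such that
\begin{itemize}
\item $dF=H-\hat H$, and
\item the component of $F$ in $W\otimes\hat W$ is a nondegenerate pairing.
\end{itemize}
\emph{T-equivalence} is the equivalence relation generated by T-dualities and isomorphisms.
\end{definition}

The submodel $\B$ contains the directions which are not dualised. Taking $W=0$ shows that gauge equivalent backgrounds are T-equivalent.

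\begin{definition}
The background $(\B\otimes\wedge W,H)$ has \emph{level one over $\B$} if, in homogeneous local frames $\psi_a$ of $W$,
\begin{equation}\label{eq:level}
d\psi_a=e_a+\sum_b\psi_bA^b_a,\qquad H=h+\sum_a\psi_a\hat e^a,
\end{equation}
with all coefficients in $\B$. Its \emph{reverse dual} is $\hat\A=\B\otimes\wedge W^*$, where the dual frame has degrees $|\hat\psi^a|=n-|\psi_a|$ and
\begin{equation}\label{eq:rev}
d\hat\psi^a=\hat e^a+\sum_bA^a_b\hat\psi^b,\qquad \hat H=h+\sum_ae_a\hat\psi^a.
\end{equation}
We call the passage to the reverse dual an \emph{order reversal}.
\end{definition}

When $A$ is strictly triangular, these coefficients form the Massey product matrix of \cite{Cav26}. Equation \eqref{eq:level} reads its columns and \eqref{eq:rev} reads its rows. The first half of the next proposition is the computation made there.

\begin{proposition}\label{prop:rev}
The reverse dual is a background, and it is T-dual to $(\A,H)$ with kernel $F=-\sum\psi_a\hat\psi^a$. Conversely, a T-duality whose kernel lies in $W\otimes\hat W$ is an order reversal. In particular, the inverse of an order reversal is an order reversal.
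\end{proposition}

\begin{proof}
The terms containing $A$ cancel in $dF$, leaving $dF=H-\hat H$. This equation determines $d\hat\psi^a$ and $\hat H$, and $F$ does not depend on the frame. Hence the local formulas glue. Applying $d$ again gives $\sum\psi_a\,d^2\hat\psi^a=d\hat H$. The two sides have different word lengths in $W$, so both vanish.

For the converse, choose frames in which $F=-\sum\psi_a\hat\psi^a$. Then
\[
-\sum d\psi_a\,\hat\psi^a+\sum\psi_a\,d\hat\psi^a=H-\hat H.
\]
The components of word length $(i,1)$ and $(i,0)$ in $(W,\hat W)$, for $i\geq2$, show that $d\psi_a$ and $H$ have the form \eqref{eq:level}. The remaining components give \eqref{eq:rev}.
\end{proof}

\begin{remark}\label{rem:fourier}
Suppose that $\A$ is nilpotent. On each fibre the degree-one part of $A$ is a nilpotent representation, so the reverse dual is nilpotent too. Also $\operatorname{tr}A$ is a $1$-form on $M$, and it defines a flat connection on $\det W$. Taking the component of top word length in $W$ gives a chain map
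\[
(\A,d+H)\longrightarrow(\hat\A\otimes\det W,d+\hat H),\qquad a\longmapsto(e^Fa)_{\rm top}.
\]
It is bijective, since it sends each monomial in the $\psi_a$ to the complementary monomial in the $\hat\psi^a$, up to sign. Thus order reversal preserves twisted cohomology, up to a flat line bundle and a shift of parity.
\end{remark}

\section{From backgrounds to doubles and back}\label{sec:double}

For a model $\D$ with local generators $\xi_i$, let $\delta$ be the de Rham differential of $\D$ relative to $\Omega$. It is $\Omega$-linear, preserves the internal degree and commutes with $d$. The module of $1$-forms is locally free on the $\delta\xi_i$. These commute with one another, since the $\xi_i$ are odd.

Given a submodel $\A\subset\D$, call a form \emph{$\A$-horizontal} if it lies in the ideal generated by $\delta\A$. Write $\D=\A\otimes\wedge P$. Cartan's formula for the Euler vector field of $P$ gives the relative Poincar\'e lemma:
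\begin{itemize}
\item[(P1)] If $G\in\D$ and $\delta G$ is $\A$-horizontal, then $G\in\A$.
\item[(P2)] If $\theta$ is a $1$-form and $\delta\theta$ is $\A$-horizontal, then $\theta-\delta G$ is $\A$-horizontal for some $G\in\D$ of the same degree as $\theta$.
\end{itemize}

\begin{definition}
A \emph{doubled background} is a background $(\D,H)$, with $\D=\Omega\otimes\wedge V$, together with a $1$-form $\theta$ of degree $n$ such that
\begin{equation}\label{eq:double}
d\theta=\delta H
\end{equation}
and $\delta\theta$ is nondegenerate. The latter means that discarding the coefficients of positive degree in $\delta\theta$ leaves a nondegenerate section of $\operatorname{Sym}^2V$.

Two doubled backgrounds are \emph{equivalent} if their algebras can be identified, as dg algebras over $\Omega$, so that for some $F$ of degree $n$
\begin{equation}\label{eq:equiv}
\theta-\theta'=\delta F,\qquad H-H'=dF.
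\end{equation}
\end{definition}

Every background $(\A,H)$ has a double. Choose local generators $\psi_i$ of $\A$, adjoin dual generators $p_i$ of degree $n-|\psi_i|$ and put $\theta=\sum p_i\,\delta\psi_i$. Equation \eqref{eq:double} reads
\[
\sum dp_i\,\delta\psi_i=\delta H+\sum p_i\,\delta(d\psi_i).
\]
It determines a unique extension of $d$ as a derivation, which is therefore globally defined. Moreover $\sum d^2p_i\,\delta\psi_i=d^2\theta=\delta dH=0$, so $d^2=0$. We denote this doubled background by $\D(\A,H)$.

\begin{definition}
A \emph{polarisation} of $(\D,H,\theta)$ is a submodel $\A$ with half as many generators as $\D$ for which $\delta\theta$ is $\A$-horizontal.
\end{definition}

\begin{proposition}\label{prop:pol}
If $\A$ is a polarisation of $(\D,H,\theta)$, there is $G\in\D^n$ such that $H-dG\in\A$ and
\[
(\D,H-dG,\theta-\delta G)\cong\D(\A,H-dG).
\]
If $\theta$ is already $\A$-horizontal, one can take $G=0$.
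\end{proposition}

\begin{proof}
By (P2) we can arrange that $\theta-\delta G=\sum p_i\,\delta\psi_i$, where the $\psi_i$ generate $\A$ and $p_i\in\D$. Since $\delta\theta=\sum\delta p_i\,\delta\psi_i$ is nondegenerate, the linear parts of the $\psi_i$ and $p_i$ span $V$. By the rank condition they form a frame, so these elements generate $\D$ freely.

Because $\A$ is closed under $d$, the form $d(\theta-\delta G)=\delta(H-dG)$ is $\A$-horizontal. Hence $H-dG\in\A$ by (P1). The same equation determines the $dp_i$, so the differential is that of $\D(\A,H-dG)$.
\end{proof}

In particular $\D(\A,H)$ does not depend on the choice of generators. We now show that it is a T-duality invariant.

\begin{proposition}\label{prop:inv}
T-dual backgrounds have equivalent doubles.
\end{proposition}

\begin{proof}
Use the notation of Definition \ref{def:T}. Let $\C=\A\otimes_\B\hat\A$ and let $b_\mu$ be local generators of $\B$. Write
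\[
\delta F=\sum F_\mu\,\delta b_\mu+\alpha+\hat\alpha,\qquad
\alpha=\sum F_a\,\delta\psi_a,\qquad \hat\alpha=\sum\hat F_a\,\delta\hat\psi^a.
\]
Modulo $\B$-horizontal forms, $d$ preserves the splitting of the $1$-forms into $\C\,\delta W$ and $\C\,\delta\hat W$. Since $d\delta F=\delta H-\delta\hat H$, it follows that $d\alpha-\delta H$ is $\B$-horizontal.

Let $\D$ be obtained from $\C$ by adjoining generators $\pi_\mu$ dual to the $b_\mu$, of degree $n-|b_\mu|$. Set
\[
\theta=\sum\pi_\mu\,\delta b_\mu+\alpha,\qquad
\hat\theta=\theta-\delta F=\sum(\pi_\mu-F_\mu)\,\delta b_\mu-\hat\alpha.
\]
By the previous paragraph there is a unique choice of the $d\pi_\mu$ for which $d\theta=\delta H$. Then also $d\hat\theta=\delta\hat H$.

The bilinear part of $F$ is nondegenerate, so both
\[
(b_\mu,\psi_a;\ \pi_\mu,F_a)\quad\text{and}\quad(b_\mu,\hat\psi^a;\ \pi_\mu-F_\mu,-\hat F_a)
\]
generate $\D$ freely. As the differential of a double is determined by \eqref{eq:double}, these two systems identify $(\D,H,\theta)$ with $\D(\A,H)$ and $(\D,\hat H,\hat\theta)$ with $\D(\hat\A,\hat H)$. The kernel $F$ satisfies \eqref{eq:equiv}.
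\end{proof}

\section{The classification of T-duals}\label{sec:class}

Since all generators are odd, the differential of a generator of degree $k$ involves only generators of degree at most $k$. Hence the generators below any given degree span a submodel, and this submodel does not depend on choices.

\begin{definition}
A background is \emph{reduced} if its generators have degree at most $m=n/2$.
\end{definition}

\begin{lemma}\label{lem:reduce}
Every background has a reduced reverse dual.
\end{lemma}

\begin{proof}
Let $\B$ be spanned by the generators of degree at most $m$, and let $W$ consist of the others. A product of two elements of $W$ has degree at least $n+2$, while $|H|=n+1$ and $|d\psi|\leq n$ for $\psi\in W$. So the background has level one over $\B$. The dual generators have degree less than $m$.
\end{proof}

\begin{theorem}\label{thm:class}
For backgrounds $(\A,H)$ and $(\A',H')$, the following are equivalent.
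\begin{enumerate}
\item They are T-equivalent.
\item Their doubles are equivalent.
\item They are related by gauge equivalences and at most three order reversals.
\end{enumerate}
If $4$ divides $n$, two order reversals suffice.
\end{theorem}

\begin{proof}
Propositions \ref{prop:rev} and \ref{prop:inv} give $(3)\Rightarrow(1)\Rightarrow(2)$. Assume (2). After one order reversal on each side we may suppose that both backgrounds are reduced, and their doubles are still equivalent. We show that at most one further reversal is needed.

Identify both doubles with $\D=\Omega\otimes\wedge V$. Then $\A$ and $\A'$ are submodels of $\D$, the form $\theta$ is $\A$-horizontal, $\theta'$ is $\A'$-horizontal, and \eqref{eq:equiv} holds for some $F\in\D$. The generators added in forming the double of a reduced background have degree at least $m$. Therefore
\begin{equation}\label{eq:L}
\A=\Omega\otimes\wedge(V^{<m}\oplus L),\qquad \A'=\Omega\otimes\wedge(V^{<m}\oplus L'),
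\end{equation}
where $L$ and $L'$ are subbundles of $V^m$ of half its rank.

The component $V^m\to\Omega^1\otimes V^m$ of $d$ is a connection which preserves $L$ and $L'$. Thus $K=L\cap L'$ has constant rank. Choose splittings $L=K\oplus W$ and $L'=K\oplus W'$. Then
\[
\B=\A\cap\A'=\Omega\otimes\wedge(V^{<m}\oplus K)
\]
is a common submodel, and $\A$ and $\A'$ generate the submodel $\C=\A\otimes_\B\A'$ of $\D$. The form $\delta F=\theta-\theta'$ is $\C$-horizontal, so $F\in\C$ by (P1).

A monomial which contains generators from both $W$ and $W'$ has degree at least $2m=n$. Hence
\[
F=F_0+F_1+F_2,\qquad F_0\in W\otimes W',\quad F_1\in\A,\quad F_2\in\A'.
\]
We claim that $F_0$ is nondegenerate. Write $\theta=\sum p_i\,\delta\psi_i$ in a frame adapted to $V^{<m}\oplus K\oplus W$. As in Proposition \ref{prop:pol}, the linear parts of the $p_i$ are independent modulo $V^{<m}\oplus L$. The form $\theta'$ does not involve $\delta W$. So for $\psi_a\in W$, the element $p_a$ is the coefficient of $\delta\psi_a$ in $\delta F$. Modulo $L$, its linear part is the contraction of $F_0$ with the dual of $\psi_a$, up to sign. Thus $F_0\colon W^*\to W'$ is injective. The ranks agree, which proves the claim.

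Finally,
\[
dF_0=(H-dF_1)-(H'+dF_2).
\]
By Proposition \ref{prop:rev}, $(\A',H'+dF_2)$ is the reverse dual of $(\A,H-dF_1)$ over $\B$.

If $m$ is even, then $V^m=0$. In that case $\A=\A'=\C$, and the two reduced backgrounds are already gauge equivalent.
\end{proof}

For a doubled background, $\delta\theta$ gives a nondegenerate symmetric form on $V^m$. Call a Lagrangian subbundle $L\subset V^m$ \emph{invariant} if $\A_L=\Omega\otimes\wedge(V^{<m}\oplus L)$ is closed under $d$. When $V^1=0$, this says that $L$ is preserved by the monodromy of the flat bundle $V^m$.

\begin{theorem}\label{thm:normal}
\begin{enumerate}
\item If $n\equiv0\pmod4$, the following sets are in natural bijection: reduced backgrounds up to gauge equivalence, backgrounds up to T-equivalence, and doubled backgrounds up to equivalence.
\item If $n\equiv2\pmod4$, a doubled background is equivalent to the double of a background if and only if $V^m$ has an invariant Lagrangian subbundle. Up to gauge equivalence, the reduced members of the corresponding T-equivalence class are exactly the models $\A_L$, for $L$ invariant and Lagrangian, with the fluxes given by Proposition \ref{prop:pol}.
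\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ be invariant and Lagrangian, where $L=V^m=0$ if $m$ is even. Nondegeneracy pairs $V^k$ with $V^{n-k}$, so $\A_L$ has half as many generators as $\D$. For degree reasons, the only component of $\delta\theta$ modulo $\A_L$-horizontal forms lies in $\operatorname{Sym}^2(V^m/L)$. It vanishes because $L$ is Lagrangian. So $\A_L$ is a polarisation and Proposition \ref{prop:pol} applies. By (P1) the element $G$ is unique modulo $\A_L$, so the resulting flux is unique up to exact terms.

Conversely, by \eqref{eq:L} every reduced background with the given double is of this form. Its subbundle $L$ is Lagrangian because $\delta\theta$ is $\A_L$-horizontal. The remaining assertions follow from Lemma \ref{lem:reduce} and Theorem \ref{thm:class}.
\end{proof}

Doubles which do not come from a background are the analogues of the non-geometric backgrounds, or T-folds, of ordinary T-duality (see \cite{NW18}). The theorem shows that in this setting they occur only in the presence of spheres of dimension exactly $n/2$.

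\section{T-duals with arbitrary monodromy}\label{sec:mono}

We now take $M$ closed and work over $\Q$, with Sullivan's polynomial forms $\Omega_\Q$ \cite{Sul77}.

\begin{definition}
A \emph{rational model with integral monodromy} is the last stage of a finite tower
\[
\A_0=\Omega_\Q(M),\qquad \A_j=\A_{j-1}\otimes\wedge V_j,\qquad dv=\nabla v+e_j(v)\quad(v\in V_j).
\]
Here $\Lambda_j$ is a local system of lattices on $M$, the local system $V_j=\operatorname{Hom}(\Lambda_j,\Q)$ is placed in an odd degree $k_j$, and $e_j\in\A_{j-1}\otimes\Lambda_j$ is a cocycle of degree $k_j+1$.

A fibration $Z\to M$ \emph{realises} $\A$ if there is a map $\A\to\Omega_\Q(Z)$ of dg algebras over $\Omega_\Q(M)$ which is a quasi-isomorphism on fibres. It \emph{stably realises} $\A$ if it realises $\A\otimes\wedge(s_1,\dots,s_q)$ for some closed generators $s_i$ of odd degree.
\end{definition}

The $s_i$ are the spectator spheres. Any fibration whose fibre is a nilpotent finite complex with finite-dimensional rational homotopy, all in odd degrees, realises such a model. The model is read off from the Moore--Postnikov tower, refined so that the fundamental group of the fibre acts trivially on each layer. We prove a stable converse.

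\begin{theorem}\label{thm:real}
Every rational model with integral monodromy is stably realised by a smooth fibre bundle with closed connected fibres.
\end{theorem}

We use two published results.
\begin{itemize}
\item (M\o ller \cite{Mol87}) For a fibration with simply connected fibre over a finite complex, fibrewise rationalisation induces a rationalisation on each component of the space of sections.
\item (Casson--Gottlieb \cite{CG77}) If $X\to Y$ is a fibration whose base and fibre have the homotopy type of finite complexes, then for some $q$ the fibration $X\times T^q\to Y$ is fibre homotopy equivalent to a smooth bundle of compact manifolds with boundary.
\end{itemize}

Let $Y$ be a closed connected manifold and $\Lambda$ a local system of lattices of rank $N$ on $Y$. Maps, homotopies and homotopy colimits of fibrations over $Y$ are taken fibrewise. Write $K(\Lambda,j)\to Y$ for the bundle of Eilenberg--MacLane groups. We identify $Y$ with its zero section and denote multiplication by an integer $\lambda$ by $[\lambda]$.

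\begin{lemma}\label{lem:scale}
Let $P\to Y$ be a fibration with simply connected fibres and a section, and let $P_\Q$ be its fibrewise rationalisation. Let $j\geq2$, and let $\varphi\colon K(\Lambda,j)\to P_\Q$ preserve the sections. For every map $c\colon C\to K(\Lambda,j)$ from a finite complex, there is $\lambda\geq1$ such that $\varphi\circ[\lambda]\circ c$ lifts to $P$.
\end{lemma}

\begin{proof}
Write $K=K(\Lambda,j)$. The Moore--Postnikov tower of $P\to P_\Q$ has as coefficients local systems $A$ of torsion abelian groups, which are pulled back from $Y$. The obstructions to lifting a map from $K$ through this tower, relative to $Y$, lie in the groups $H^*(K,Y;A)$. We show that each element $o$ of such a group is killed by some $[\mu]^*$.

Since $K$ has finite type, $o$ comes from the $t$-torsion subsystem $A[t]$ for some $t$. The telescope of $[t]$ on $K(\Z^N,j)$ is $K(\Z[1/t]^N,j)$, whose reduced homology with coefficients in $\Z/t'$ vanishes whenever $t'$ divides $t$. Hence $[t]$ acts nilpotently on each of the finite groups $\tilde H_i(K(\Z^N,j);\Z/t')$, and on the dual cohomology groups. A stalk of $A[t]$ is a direct sum of such cyclic groups. By the Serre spectral sequence, $[t]^*$ is therefore nilpotent on each $H^i(K,Y;A[t])$.

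We can thus pass each stage of the tower after precomposing with a further multiplication. Since $C$ is finite-dimensional, only finitely many stages matter.
\end{proof}

\begin{proposition}\label{prop:stage}
Let $k$ be odd and let $e\in\Omega_\Q^{k+1}(Y;\Lambda)$ be closed. Put $V=\operatorname{Hom}(\Lambda,\Q)$ in degree $k$. Then $(\Omega_\Q(Y)\otimes\wedge V,\nabla+e)$ is stably realised by a smooth bundle over $Y$ with closed connected fibres.
\end{proposition}

\begin{proof}
Rescaling $V$ shows that the model is unchanged, up to isomorphism, when $e$ is replaced by a nonzero multiple. So we may assume that $[e]$ is integral. Let $T=\Lambda\otimes\R/\Lambda$, a bundle of tori. If $k=1$, take the $T$-torsor with class $[e]$. From now on $k\geq3$.

\medskip\noindent\emph{Step 1: a finite fibre with the right monodromy.}
Realise $K=K(\Lambda,k)$ as the geometric realisation of the simplicial bundle of tori $T\otimes\tilde\Z[S^{k-1}]$, where $S^{k-1}$ is a finite pointed simplicial sphere. Let $i\colon P\to K$ be the inclusion of the simplicial $\ell$-skeleton, with $\ell>\dim Y+Nk+1$.

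The map $i$ is $\ell$-connected, and the fibres of $P$ are simply connected and of finite homotopy type. Every $[\lambda]$ preserves $P$. For $\lambda\neq0$ it is a rational homology equivalence on the fibres of $P$. Indeed, the first page of the skeletal spectral sequence consists of quotients of the rational homology groups of tori, on which $[\lambda]$ acts by powers of $\lambda$.

The rationalisation $K\to K_\Q$ lifts to a map $\sigma\colon K\to P_\Q$ which preserves the sections. This is because the obstructions lie in cohomology groups of $(K,Y)$ of degree greater than $\ell$, with rational coefficients pulled back from $Y$, and these vanish above degree $\dim Y+Nk$. The total space of $P$ has finite homotopy type. So Lemma \ref{lem:scale} gives $\lambda\geq1$ and a map $f\colon P\to P$ which lifts $\sigma\circ[\lambda]\circ i$.

Put $g=[\lambda]|_P$ and let $\iota\colon P\to K_\Q$ be the natural map. Then $\iota f\simeq\iota g$. On the rational homology of a fibre, identifying that of $K$ with that of $K_\Q$, we have
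\begin{equation}\label{eq:idem}
f_*g_*^{-1}=\sigma_*\iota_*,\qquad \iota_*\sigma_*=\mathrm{id}.
\end{equation}

Let $X$ be the homotopy coequaliser of $f$ and $g$, obtained by attaching $P\times[0,1]$ to $P$ along $f$ at one end and $g$ at the other. Its fibres $X_y$ have finite homotopy type. The homotopy $\iota f\simeq\iota g$ and the cylinder coordinate give a map
\begin{equation}\label{eq:X}
X\longrightarrow K_\Q\times S^1.
\end{equation}
The homotopy fibre of $X_y\to S^1$ is the doubly infinite telescope of the zigzag formed by $f$ and $g$. It is simply connected, and its rational homology is the direct limit of $H_*(P_y;\Q)$ under $f_*g_*^{-1}$. By \eqref{eq:idem}, $\iota$ identifies this limit with $H_*(K_y;\Q)$. Thus \eqref{eq:X} is the fibrewise rationalisation of $X$ over $Y\times S^1$.

\medskip\noindent\emph{Step 2: the Euler class.}
Let $\G_y$ be the identity component of the monoid of self-equivalences of $X_y$ over $S^1$. Define $\G'_y$ in the same way for $K_{\Q,y}\times S^1$. Rationalisation over $S^1$ gives a map $\G_y\to\G'_y$, naturally in $y$.

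The space $\G_y$ is a component of the space of sections of a fibration over $X_y$ with simply connected fibre. By the universal property of \eqref{eq:X}, $\G'_y$ is the corresponding component for the fibrewise rationalisation. M\o ller's theorem shows that $B\G\to B\G'$ is the fibrewise rationalisation of a fibration over $Y$ with simply connected fibres.

The group $K$ acts on $K_\Q\times S^1$ by translation in the first factor. This gives a map
\[
K(\Lambda,k+1)=BK\longrightarrow B\G'
\]
which preserves the base sections. Apply Lemma \ref{lem:scale} to the section $Y\to BK$ which represents $[e]$. For some $\mu\geq1$, the section of $B\G'$ determined by $\mu[e]$ lifts to $B\G$.

The lift classifies a fibration $X_e\to Y$ with the same fibres as $X$. It comes with a fibrewise rational homology equivalence $X_e\to K_e\times S^1$, where $K_e$ is the $K_\Q$-torsor with class $\mu[e]$. On $K_e$ the cocycle $\mu e$ has a primitive which restricts to the tautological class on each fibre. Hence $X_e$ realises the given model with one spectator of degree $1$.

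\medskip\noindent\emph{Step 3: closed smooth fibres.}
By the theorem of Casson and Gottlieb, some $X_e\times T^q$ is fibre homotopy equivalent to a smooth bundle $J\to Y$ of compact manifolds with boundary. The algebra $H^*(J_y;\Q)$ is exterior, with top degree $p=Nk+q+1$. The monodromy in that degree is the sign character $\det\Lambda$.

Replace $J$ by the disc bundle of a suitable vector bundle over $J$, with corners rounded. We can then assume that the vertical tangent bundle has orientation character $\det\Lambda$, pulled back from $Y$. We can also assume that its rank $D$ is such that $D-p$ is even and greater than $\dim Y+p+2$.

By Lefschetz duality, $H^*(J_y,\partial J_y;\Q)$ is a free $H^*(J_y;\Q)$-module on one class of degree $D-p$. Our choice of orientation character makes this class monodromy invariant. It lies in the lowest row of the Serre spectral sequence, so it extends to a class $u\in H^{D-p}(J,\partial J;\Q)$. Since $H^{D-p}(J;\Q)=0$, the class $u$ is the coboundary of a class $[s]$ on $\partial J$ of odd degree $D-p-1$.

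For degree reasons, the long exact sequence of each fibre breaks into
\[
0\to H^*(J_y;\Q)\to H^*(\partial J_y;\Q)\to H^{*+1}(J_y,\partial J_y;\Q)\to0.
\]
So $H^*(\partial J_y;\Q)$ is free over $H^*(J_y;\Q)$ on $1$ and $[s]$. Therefore $\partial J\to Y$ has closed connected fibres and realises the same model as $J$, with the additional spectator $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Start with $Z_0=M$, and suppose that a smooth bundle $Z_{j-1}\to M$ with closed connected fibres stably realises $\A_{j-1}$. Apply Proposition \ref{prop:stage} to $Y=Z_{j-1}$, the pullback of $\Lambda_j$ and the image of $e_j$. This gives $Z_j\to Z_{j-1}$. The composite $Z_j\to M$ is a proper submersion, hence a smooth bundle. Hirsch extensions preserve quasi-isomorphisms, so restricting to the fibres over $M$ shows that $Z_j$ stably realises $\A_j$.
\end{proof}

We can now answer the existence question.

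\begin{theorem}\label{thm:exist}
Let $E\to M$ be a smooth bundle which realises a rational model $\A$ with integral monodromy and generators of degree less than $n$. Let $H\in\A^{n+1}$ be closed, and suppose that $(\A,H)$ has level one over some stage $\B$ of the tower, with $\A=\B\otimes\wedge W$.

Then the reverse dual $(\hat\A,\hat H)$ is stably realised by a smooth bundle $\hat E\to M$ with closed connected fibres. If the local system $\det W$ is trivial, there is a product of odd spheres $S$ such that, up to a shift of parity,
\[
H^\bullet(E\times S,H)\cong H^\bullet(\hat E,\hat H).
\]
If $\B=\Omega_\Q(M)$, the kernel is a form $F$ on $E\times_M\hat E$ with $dF=H-\hat H$.
\end{theorem}

\begin{proof}
In flat local frames of the $V_j$, the matrix $A$ of \eqref{eq:level} is strictly block triangular. The formulas \eqref{eq:rev} therefore define a tower over $\B$ whose layers come in the reverse order, with lattices $\Lambda_j^*$ and odd degrees $n-k_j$. The computations of Proposition \ref{prop:rev} and Remark \ref{rem:fourier} hold unchanged over $\Q$. So $\hat\A$ is a rational model with integral monodromy, and Theorem \ref{thm:real} provides $\hat E$.

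Let $S$ have one sphere for each spectator. Filtering by degree shows that twisted cohomology, computed with the complex completed in degree, is invariant under quasi-isomorphisms. The isomorphism now follows from Remark \ref{rem:fourier}. For the last assertion, take the image of $-\sum\psi_a\hat\psi^a$ in $\Omega_\Q(E\times_M\hat E)$.
\end{proof}

The case $\B=\Omega_\Q(M)$ is the rational form of the situation in \cite[Section 7]{Cav26}. The theorem also applies to bundles and fluxes of any level: order the tower by degree and take $\B$ as in Lemma \ref{lem:reduce}. Thus the reduced form of every such background is stably realised by a bundle of closed manifolds.

\section{Examples}\label{sec:ex}

\begin{example}[No dual with fibre a product of spheres]\label{ex:no}
Let $E\to S^1$ be the $T^2$-bundle with monodromy $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Take $n=6$ and $H=0$, so that the background has level one. A T-dual over $\Omega(S^1)$ has two generators of degree $5$. The equation $dF=0$ says that the pairing in $W\otimes\hat W$ is parallel, so the dual monodromy has trace $3$.

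No fibration with fibre $S^5\times S^5$ has such a monodromy. Suppose a self-equivalence sends the generators $\iota_1,\iota_2$ of $\pi_5$ to $a\iota_1+c\iota_2$ and $b\iota_1+d\iota_2$. The Whitehead product $[\iota_1,\iota_2]$ vanishes, so
\[
ab\,[\iota_1,\iota_1]+cd\,[\iota_2,\iota_2]=0.
\]
Each $[\iota_i,\iota_i]$ has order two, so $ab$ and $cd$ are even. Since $ad-bc$ is odd, the matrix is a permutation matrix modulo $2$, and its trace is even. Theorem \ref{thm:exist} nevertheless provides a dual bundle of closed manifolds.
\end{example}

\begin{example}[Flux of degree five]
For $n=4$ the spheres are circles and $3$-spheres, and a reduced background has only circles. By Theorem \ref{thm:normal}, the T-equivalence classes of nilpotent backgrounds over a point correspond to isomorphism classes of pairs $(\mathfrak g,[H])$, with $\mathfrak g$ a nilpotent Lie algebra and $[H]\in H^5(\mathfrak g)$.

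For instance, consider the $S^3$-bundle over $T^4$ with $d\psi=x_1x_2x_3x_4$ and $H=\psi(x_1x_2+x_3x_4)$. Its normal form is the five-dimensional Heisenberg algebra, $d\hat\psi=x_1x_2+x_3x_4$, with the volume form as flux.
\end{example}

\begin{example}[The middle dimension]
Let $n=6$ and consider an oriented $S^3$-bundle with a $7$-flux. In its double, $V^3$ is a bundle of hyperbolic planes with exactly two Lagrangian subbundles. Hence the only reduced backgrounds in its T-equivalence class are the bundle itself and the dual of \cite{BEM15}.

Now let $m$ be any odd number. Over $S^1$, let $V=V^m$ be the flat bundle of hyperbolic planes whose monodromy exchanges two null generators $\xi_1$ and $\xi_2$. Then $\theta=\xi_1\delta\xi_2+\xi_2\delta\xi_1$ and $H=0$ define a doubled background with no invariant Lagrangian subbundle. So non-geometric doubles exist for every $n\equiv2\pmod4$, while Theorem \ref{thm:normal} excludes them for every $n\equiv0\pmod4$.
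\end{example}

\end{document}
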